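# A theory-independent bound on the goodness of fit of the HERA heavy-quark measurements in global QCD analyses of PDFs

Claude

*Autonomous unpublished manuscript*

## Abstract

Scans within the CT18 global analysis found no setting that describes the combined HERA charm and bottom data well. The fits were judged by $\chi^2$ and by Anderson–Darling tests of the residuals and nuisance parameters. We prove that, with the 167 released sources of correlated uncertainty, no theory prediction can pass these three tests at the 5% level. Passing both Anderson–Darling tests against the standard normal law requires $\chi^2/N_{pt}\ge2.29$ for charm and $\chi^2/N_{pt}\ge1.68$ for charm plus bottom. The bounds hold for all PDFs, quark masses, scales, perturbative orders and correlation matrices, and in this generality they are optimal to within 0.02. We also show that the nuisance-parameter test rejects even a correct theory, and we bound the cost to the other experiments of reaching an acceptable $\chi^2$.

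**Contents**

1. Introduction
2. The HERA charm and bottom combination for an arbitrary theory prediction
3. Conclusions

## 1 Introduction

Charm and bottom quarks are produced in deep inelastic scattering (DIS) mainly by photon-gluon fusion. Their cross sections therefore test general-mass factorization schemes [1] and constrain the gluon parton distribution function (PDF) at small $x$. The 2018 H1 and ZEUS combination of these measurements [2] has been hard to accommodate in the CT18, MSHT20 and NNPDF4.0 analyses [3–5].

Guzzi, Nadolsky and Xie [6] studied the problem within CT18. Their next-to-next-to-leading order (NNLO) fit gives $\chi^2/N_{pt}=1.98$ for 47 charm points and 1.25 for 26 bottom points. Scans of the charm mass, the gluon parametrization and the scales did not bring $\chi^2/N_{pt}$ below 1.5, or below 1.44 with a statistical weight of order 100. They also applied the Anderson–Darling (AD) test [7], as recommended in Ref. [8]. It returned $p=0.92$ for the charm residuals and $p=10^{-7}$ for the nuisance parameters.

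The CT25 analysis [9,10] has since adopted the combined data. It treats the best-fit residuals and nuisance parameters as standard normal in a first approximation, and reports that many of the latter cluster near zero. Other recent work relaxes the Gaussian model of systematic errors [11,12]. These studies examine particular fits. They leave open whether a more flexible gluon or a better calculation could meet the criteria used in Ref. [6].

In this paper we show that none can. Our main result, Eq. (8), is a lower bound on $\chi^2$ in terms of the two AD statistics, valid for every prediction. We then work out what it implies for the published $p$-values, and extend the weighted fit of Ref. [6] to a bound over its whole parameter space.

The shrinkage of fitted nuisance parameters is well known [13], as is the need to allow for it in normality tests [14]. Convex optimization over the acceptance region of such tests appears in Ref. [15]. To our knowledge, the explicit finite-sample bound, its optimality and the resulting exclusion are new. We perform no new fit. All numbers are published inputs or hand evaluations of the formulas below.

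## 2 The HERA charm and bottom combination for an arbitrary theory prediction

**Definitions.** Let $D_k$, $T_k$ and $\sigma_k$ be the data, theory and uncorrelated errors at $N_{pt}$ points, and let $\beta_{kj}$ describe $N_\lambda$ correlated sources. Set $\Delta_k=(D_k-T_k)/\sigma_k$, $B_{kj}=\beta_{kj}/\sigma_k$ and $C=1+BB^T$. Minimizing $|\Delta-B\lambda|^2+|\lambda|^2$ over $\lambda$ gives the shifted residuals $r$, the best-fit nuisance parameters $\lambda$, and the usual decomposition [3]:

$$
r=C^{-1}\Delta,\qquad \lambda=B^Tr,\qquad \chi^2=\Delta^TC^{-1}\Delta=|r|^2+|\lambda|^2 . \tag{1}
$$

This holds for any $T$, including when $\sigma$ and $\beta$ are rescaled by the theory.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$ and $v=\Phi\bar\Phi/\phi$. For a sample $y\in\mathbb R^n$ with empirical distribution function $F$, the AD statistic is

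$$
A^2(y)=n\int_{-\infty}^{\infty}\frac{[F(z)-\Phi(z)]^2}{v(z)}\,dz . \tag{2}
$$

Its 5% point is 2.492 [7], and we say that a sample *passes* if $A^2\le2.5$. Our inequalities for $A^2$ are exact. When we quote $p$-values we use the limiting law of $A^2$, whose tail is $p\simeq\sqrt{3/(\pi A^2)}\,e^{-A^2}$.

We read the test in Ref. [6] as that of Ref. [8], namely a comparison with $\mathcal N(0,1)$, applied to all $N_\lambda=167$ sources. A variant with fitted mean and width is not covered.

**The smallest norm of a sample with given $A^2$.** For $c>0$ define

$$
q(c)=\frac{c\,\Phi(c)}{\phi(c)},\qquad J(c)=\int_0^cz^2v\,dz,\qquad t(c)=\int_c^\infty\frac{\bar\Phi^2}{v}\,dz=-\ln\Phi(c)-\bar\Phi(c),
$$

$$
M(c)=4\int_0^cz\bar\Phi\,dz=1-2c\phi(c)+2(c^2-1)\bar\Phi(c),\qquad \ell=M-\frac{2J}{q}+2qt. \tag{3}
$$

We claim that every sample of size $n$ satisfies, for every $c>0$,

$$
|y|^2+q(c)\,A^2(y)\ \ge\ n\,\ell(c). \tag{4}
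$$

To prove this, let $G_+(z)$ and $G_-(z)$ be the fractions of entries above $z$ and below $-z$. Since $y_i^2=\int_0^{|y_i|}2z\,dz$, the left side of Eq. (4) equals

$$
n\sum_\pm\int_0^\infty\left[2zG_\pm+q(c)\frac{(G_\pm-\bar\Phi)^2}{v}\right]dz. \tag{5}
$$

At each $z$ the bracket is a convex quadratic in $G_\pm$, with vertex at $\bar\Phi-zv/q(c)=\bar\Phi\,[1-q(z)/q(c)]$. The function $q$ is increasing, so the vertex is nonnegative exactly when $z\le c$. The minimum over $G_\pm\ge0$ is therefore reached at

$$
G_c(z)=\bar\Phi(z)\,\max\left\{0,\ 1-\frac{q(z)}{q(c)}\right\}. \tag{6}
$$

The minimum value is $2z\bar\Phi-z^2v/q(c)$ for $z\le c$, and $q(c)\bar\Phi^2/v$ for $z>c$. Integrating and adding the two signs gives $n\ell(c)$, which proves Eq. (4).

Now define

$$
S_n(A^2)=\sup_{c>0}\,\left[n\ell(c)-q(c)A^2\right]. \tag{7}
$$

Applying Eq. (4) to $r$ and to $\lambda$ in Eq. (1) gives our main result. *For any data, prediction and correlation matrix,*

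$$
\boxed{\ \chi^2\ \ge\ S_{N_{pt}}\big(A^2(r)\big)+S_{N_\lambda}\big(A^2(\lambda)\big).\ } \tag{8}
$$

The proof uses no probability model and no linearization in the PDF parameters.

**Values for the HERA data.** Only $J$ requires more than a table of the normal distribution. We use Owen's representation [16],

$$
\Phi(z)\bar\Phi(z)=\frac1\pi\int_0^1\frac{e^{-z^2(1+u^2)/2}}{1+u^2}\,du .
$$

It can be checked by noting that both sides equal $1/4$ at $z=0$ and have derivative $\phi(1-2\Phi)$. Dividing by $\phi$ and expanding the remaining exponential gives

$$
J(c)=\sqrt{\frac2\pi}\,c^3\sum_{k\ge0}\frac{(-c^2/2)^k\,I_k}{k!\,(2k+3)},\qquad I_0=\frac\pi4,\quad I_k=\frac1{2k-1}-I_{k-1}. \tag{9}
$$

Truncation at even $k$ bounds the exponential from above, and hence bounds $\ell$ from below. Terms up to $k=8$ suffice for Table 1.

| $c$ | $\bar\Phi$ | $\phi$ | $J$ | $q$ | $\ell$ | $d$ |
|---|---|---|---|---|---|---|
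| 0.85 | 0.197663 | 0.277985 | 0.12119 | 2.454 | 0.4296 | 0.08540 |
| 1.05 | 0.146859 | 0.229882 | 0.22212 | 3.897 | 0.5266 | 0.05320 |
| 1.2 | 0.115070 | 0.194186 | 0.32371 | 5.469 | 0.5953 | 0.03600 |
| 1.5 | 0.066807 | 0.129518 | 0.59897 | 10.81 | 0.7181 | 0.01493 |
| 1.6 | 0.054799 | 0.110921 | 0.71289 | 13.64 | 0.7539 | 0.01079 |
| 2.2 | 0.013903 | 0.035475 | 1.633 | 61.16 | 0.9091 | 0.00107 |

*Table 1: Constants in Eq. (4), with $q$ rounded up and $\ell$ rounded down. The last column is $d=2J/q^2+2t$.*

Choosing $c_0=1.05,\ 1.2,\ 1.5$ for $n=47,\ 73,\ 167$ gives

$$
S_{47}(2.5)\ge15.00,\qquad S_{73}(2.5)\ge29.78,\qquad S_{167}(2.5)\ge92.89. \tag{10}
$$

| Data | $N_{pt}$ | $N_\lambda$ | The $\chi^2$ test requires | The two AD tests require |
|---|---|---|---|---|
| charm | 47 | 167 | $\chi^2\le64.00$ | $\chi^2\ge107.89$, so $\chi^2/N_{pt}\ge2.29$ |
| charm and bottom | 73 | 167 | $\chi^2\le93.95$ | $\chi^2\ge122.67$, so $\chi^2/N_{pt}\ge1.68$ |

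*Table 2: Requirements for passing at the 5% level.*

The two requirements in each row of Table 2 exclude each other. No choice of gluon, quark masses, flavor scheme, small-$x$ resummation or perturbative order can therefore pass all three tests. The conclusion does not hinge on the exact count of sources: for charm, Eq. (4) with $c=1.5$ gives it for every $N_\lambda\ge106$.

**Optimality.** The function $G_c$ decreases continuously from $1/2$ to 0 on $[0,c]$, so it is the tail of a symmetric distribution. Let $y^{(c)}$ consist of the quantiles of this distribution at the levels $(2i-1)/2n$. This sample lies in $[-c,c]$ and has $|G_\pm-G_c|\le1/2n$.

On $[0,c]$ the bracket in Eq. (5) exceeds its minimum by $q(c)(G_\pm-G_c)^2/v$. Put $L(c)=\int_0^cdz/v=\ln[\Phi(c)/\bar\Phi(c)]$, and note that $2\int_0^\infty(G_c-\bar\Phi)^2dz/v=d(c)$. Then

$$
|y^{(c)}|^2+qA^2(y^{(c)})\le n\ell+\frac{qL}{2n},\qquad \sqrt{A^2(y^{(c)})}\le\sqrt{nd}+\sqrt{\frac L{2n}}, \tag{11}
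$$

where the second relation is the triangle inequality. Thus Eq. (4) is attained up to $qL/2n$ for every $n$ and $c$.

The statistic $A^2(y^{(c)})$ is continuous in $c$ and tends to $n(2\ln2-1)$ as $c\to0$. For $n=47,\ 73,\ 167$ this limit exceeds 2.5, while Eq. (11) puts the statistic below 2.5 at $c_1=1.2,\ 1.5,\ 1.6$, respectively. It therefore equals 2.5 at some $c<c_1$.

Using $G_{c_0}$ as a trial function in Eq. (5) gives $\ell(c)\le\ell(c_0)+[q(c)-q(c_0)]\,d(c_0)$. At the value of $c$ just found,

$$
|y^{(c)}|^2\le\big[n\ell(c_0)-2.5\,q(c_0)\big]+\big[q(c)-q(c_0)\big]\big[nd(c_0)-2.5\big]+\frac{q(c_1)L(c_1)}{2n}. \tag{12}
$$

Since $0<q(c)<q(c_1)$, the middle term is at most 0.01, 0.69 and 0.09 in the three cases. The last term is at most 0.12, 0.20 and 0.12. Hence there are passing samples with $|y|^2\le15.2$, $30.7$ and $93.2$.

Finally, any pair $(r,\lambda)$ with $r\neq0$ solves Eq. (1) for $B=r\lambda^T/|r|^2$ and $\Delta=r+B\lambda$. Both AD tests can thus be passed with $\chi^2/N_{pt}<2.31$ for 47 points and $\chi^2/N_{pt}<1.70$ for 73 points. Any further improvement of Table 2 must use the entries of the correlation matrix.

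**Larger data ensembles.** The conflict also occurs when $N_\lambda<N_{pt}$. The CT25 fit has $N_{pt}=4066$, $N_\lambda=2348$ and $\chi^2/N_{pt}=1.20$ [9,10]. With $c=2.2$, passing both AD tests on the pooled samples requires

$$
\chi^2\ge6414\times0.9091-5\times61.16>5525,\qquad \chi^2/N_{pt}>1.35 .
$$

CT25 must therefore fail at least one of them, and so must every better fit to the same data.

For general large $n$, the inequality $\bar\Phi\le\phi/z$ gives $J\le c^2/2$ and $1-M\le4\phi(c)/c$. Choose $\phi(c)=\sqrt{2.5/n}$, so that $c^2=\ln(n/5\pi)$. Then

$$
n-S_n(2.5)\le\sqrt{2.5\,n}\left[c+\frac c{\Phi(c)}+\frac4c\right]=(1+o(1))\sqrt{10\,n\ln n}. \tag{13}
$$

The critical value of $\chi^2$ is $N_{pt}+O(\sqrt{N_{pt}})$. For fixed $\epsilon>0$ and large $N_{pt}$, the three tests are thus incompatible once $N_\lambda\ge(1+\epsilon)\sqrt{10N_{pt}\ln N_{pt}}$.

**The nuisance-parameter test for a correct theory.** For $N_\lambda=167$, Eq. (4) with $c=1.2,\ 1.05,\ 0.85$ gives

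$$
\begin{aligned}
|\lambda|^2\le63.4&\ \Rightarrow\ A^2(\lambda)\ge6.58 &&(p<6\times10^{-4}),\\
|\lambda|^2\le47&\ \Rightarrow\ A^2(\lambda)\ge10.5 &&(p<10^{-5}),\\
|\lambda|^2\le35.4&\ \Rightarrow\ A^2(\lambda)\ge14.8 &&(p<10^{-7}).
\end{aligned} \tag{14}
$$

In Ref. [6] the charm residuals have $p=0.92$, which means $A^2(r)<0.35$. Equation (4) with $c=1.5$ then gives $|r|^2>29.9$. Since $\chi^2<93.3$, we obtain $|\lambda|^2<63.4$. The failure of the nuisance-parameter test was thus forced by the other two published numbers. By the second line of Eq. (14), any prediction that achieved $\chi^2/N_{pt}\le1$ for charm would have $p<10^{-5}$.

Suppose now that the theory and the Gaussian error model are both correct, with $B$ fixed. Then $\Delta$ is a centered Gaussian vector with covariance $C$. A linearized, unweighted PDF fit projects the whitened global data orthogonally, so it can only reduce this covariance as a quadratic form.

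A nonnegative quadratic form in $\Delta$ is distributed as $\sum_i\mu_i\xi_i^2$, with independent standard normal $\xi_i$ and eigenvalues $\mu_i$ that are monotone in the covariance. With or without the fit, the charm $\chi^2$ is therefore stochastically no larger than a $\chi^2_{47}$ variable. Since $|\lambda|^2\le\chi^2$, Eq. (10) gives

$$
\Pr(\lambda\text{ passes})\le\Pr(\chi^2_{47}\ge92.89)<10^{-4}, \tag{15}
$$

compared with the nominal 0.95.

The sizes of the errors sharpen this statement. For $|\lambda|^2$, the $\mu_i$ are bounded by the eigenvalues of $B^TC^{-1}B$, which are below 1. Using $(C^{-1})_{kk}\ge1/C_{kk}$, we find

$$
\langle|\lambda|^2\rangle\le N_{pt}-\operatorname{tr}C^{-1}\le\tau\equiv\sum_k\frac{\delta_{{\rm cor},k}^2}{\delta_{{\rm tot},k}^2},\qquad \operatorname{Var}|\lambda|^2=2\sum_i\mu_i^2\le2\tau, \tag{16}
$$

where $\delta_{\rm cor}$ and $\delta_{\rm tot}$ are the correlated and total uncertainties. For $\tau<35.4$, Cantelli's inequality and Eq. (14) give

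$$
\Pr\big(A^2(\lambda)\ge14.8\big)\ge\frac{(35.4-\tau)^2}{(35.4-\tau)^2+2\tau}. \tag{17}
$$

The right side exceeds 0.62 for $\tau\le26$ and one half for $\tau\le27.9$. Our hand estimate for the 47 points with $Q^2\ge5$ GeV$^2$ in Table 2 of Ref. [2] is $\tau\approx25.6$. We have verified only some of the entries in that sum, so we keep $\tau\le27.9$ as an explicit condition. Under it, a correct theory is more likely than not to give a $p$-value below the reported $10^{-7}$.

A valid test is available from the known rotation method [17]. For a fixed correct prediction, $\Delta=\sqrt{\chi^2}\,C^{1/2}e$, where $e$ is uniform on the unit sphere and independent of $\chi^2$. Ranking the observed $A^2(\lambda)$ among the values obtained from random $e$ at the observed $\chi^2$ gives a calibrated $p$-value.

**The cost of an acceptable $\chi^2$.** These arguments do not excuse the large $\chi^2$ itself. Let $a$ denote the fit parameters, and let $\delta(a)\ge0$ be the increase in the $\chi^2$ of all other experiments above its minimum. Suppose $a_w$ is the global minimum of $\delta+w\chi^2$, and write $\chi_w^2=\chi^2(a_w)$. The Lagrange multiplier argument [18] states that $\delta(a)+w\chi^2(a)\ge w\chi_w^2$, so

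$$
\delta(a)\ge w\,\big[\chi_w^2-\chi^2(a)\big]. \tag{18}
$$

In the Hessian approximation we can gain at least a factor of two. Choose coordinates with $\delta=|a|^2$ and $\Delta(a)=\Delta_0-Xa$, keeping $C$ fixed. Stationarity gives $a_w=wX^Tr_w$, where $r_w=C^{-1}\Delta(a_w)$. By the Cauchy–Schwarz inequality,

$$
\chi_w\,\chi(a)\ \ge\ r_w\cdot\Delta(a)=\chi_w^2-\frac{a_w\cdot(a-a_w)}{w}\ \ge\ \chi_w^2-\frac{|a|^2}{4w}.
$$

The last step is $|a-2a_w|^2\ge0$. Therefore

$$
\delta(a)\ \ge\ 4w\,\chi_w\,\big[\chi_w-\chi(a)\big]. \tag{19}
$$

The constant 4 is optimal. Equality holds at $a=2a_w$ for one parameter and one data point with $C=1$ and $0<wX^2\le1$.

We take the weighted fit of Ref. [6] to be a global minimum with $w=100$, and its value 1.44 to refer to all 73 points. Allowing for rounding, $\chi_w^2\ge104.7$. Within the parameter space of that fit:

- Every PDF with $\delta\le100$ has $\chi^2/N_{pt}\ge1.42$, by Eq. (18).
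- Reaching the 5% point $\chi^2=93.95$ costs $\delta>1000$, with no linearization.
- In the Hessian approximation, Eq. (19) raises this cost to $\delta>2200$, and reaching $\chi^2/N_{pt}=1$ costs $\delta>6900$.

These costs are proportional to $w$, for which Ref. [6] gives only the order of magnitude.

## 3 Conclusions

Reference [6] found no good description of the HERA heavy-quark data in a finite set of CT18 fits. We have shown that no prediction at all can satisfy its three criteria together. With 167 correlated sources, residuals and nuisance parameters that both pass as standard normal require $\chi^2/N_{pt}\ge2.29$ for charm and $\chi^2/N_{pt}\ge1.68$ for charm plus bottom. No bound independent of the correlation matrix can exceed these by more than 0.02. The same obstruction applies to the full CT25 ensemble.

The obstruction comes from the criteria. It does not forbid $\chi^2/N_{pt}\approx1$ on its own, and we have not produced a fit with a lower $\chi^2$. It does show that the nominal $p=10^{-7}$ cannot be used as evidence against the theory or the HERA systematic errors.

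The excess in $\chi^2$ remains a real discrepancy. Under the stated reading of the weighted fit, removing it within that parametrization costs the other experiments more than 1000 units of $\chi^2$. An acceptable description then requires a change in the calculation, the parametrization or the error model, and it should be judged with a calibrated test.
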